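\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\la\!\la}
\newcommand{\rra}{\ra\!\ra}
\newcommand{\mg}[1]{#1^{\times}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\brd}[1]{\mathsf{Br}_2(#1)}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\matr}[2]{\mathbb{M}_{#1}(#2)}
\newcommand{\W}{\mathsf{W}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\ov}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{mainthm}{Theorem}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{crit}[equation]{Criterion}

\title[Square-zero elements and the Brauer $2$-torsion index]{Square-zero elements and the Brauer $2$-torsion index}
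\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Becher's theorem that, if all central division algebras of exponent $2$ over a field $F$ of characteristic not $2$ have degree at most $2^n$, then $\I^{2n+2}F$ is torsion-free and $\I^{2n+2}F(\sqrt{-1})=0$. It rests on one element of square zero in a tensor product of quaternion algebras, found by counting dimensions. The same element yields the equality $\I^{2n+2}F=8\times\I^{2n-1}F$ for $n\geq 1$.

\medskip\noindent
{\sc Keywords:} quaternion algebra, index, square-zero element, Pfister form, Witt ring, powers of the fundamental ideal

\medskip\noindent
{\sc Classification (MSC 2020):} 11E04, 11E81, 16K20
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a field of characteristic different from $2$, and $\nat=\{0,1,2,\dots\}$. We write $\brd{F}$ for the group of Brauer classes over $F$ of order at most $2$, and $\ind(\alpha)$ for the index of a class $\alpha$. Following \cite{Bec23}, the \emph{Brauer $2$-torsion index} $\lambda'(F)$ is the supremum of the numbers $\log_2\ind(\alpha)$ with $\alpha\in\brd{F}$.

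Quadratic forms are nondegenerate, and $\simeq$ stands for isometry. The orthogonal sum of $r$ copies of a form $\varphi$ is written $r\times\varphi$. The $k$-fold Pfister form with \emph{slots} $a_1,\dots,a_k\in\mg F$ is
$\lla a_1,\dots,a_k\rra=\la 1,-a_1\ra\otimes\dots\otimes\la 1,-a_k\ra$.
These forms additively generate $\I^kF$, the $k$th power of the fundamental ideal of the Witt ring $\W F$.

R.~Elman and T.Y.~Lam \cite{EL73} studied the ideal $\I^4F$ when $\lambda'(F)=1$. By means of divided powers, B.~Kahn related the vanishing of powers of $\I F$ to the number of quaternion algebras needed to represent the classes in $\brd F$; see \cite{Kah00} and the account in \cite[Section~1]{Bec23}. K.J.~Becher \cite{Bec23} then established the following two theorems and showed that they are sharp. The purpose of this note is to prove them more simply.

\begin{mainthm}[Theorem \ref{T1}]\label{M1}
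If $n=\lambda'(F)$ is finite, then $\I^{2n+2}F$ is torsion-free and $\I^{2n+2}F(\sqrt{-1})=0$. If moreover $-1$ is a sum of squares in $F$, then $\I^{2n+2}F=0$.
\end{mainthm}

\begin{mainthm}[Theorem \ref{T2}]\label{M2}
If $n=\lambda'(F)$ is finite and positive, then $\I^{2n+2}F=8\times\I^{2n-1}F$.
\end{mainthm}

The proofs in \cite{Bec23}, which are the only ones known to us, use three separate computations with Witt classes of trace forms. These are combined with scalar extensions to $F(\sqrt{-1})$ and to the function fields of two quadrics, and with the Cassels--Pfister Subform Theorem. We replace all of this by one observation, proved by linear algebra over $F$ (Proposition~\ref{P}):
\begin{quote}
\emph{If $\bigotimes_{i=0}^n(a_i,b_i)_F$ has zero divisors, then $\lla a_0,b_0,\dots,a_n,b_n\rra$ is hyperbolic or contains $\lla -1,a_0,b_0\rra$.}
\end{quote}
There is no condition on $a_0$ and $b_0$. The three computations in \cite{Bec23} correspond to the cases where $a_0$ is a sum of two squares, where $a_0=-1$, and where $a_0=b_0=-1$. With this approach, Theorem~\ref{M2} also becomes independent of Theorem~\ref{M1}.

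From \cite{Bec23} we retain the idea of using the trace on a tensor product of quaternion algebras which is also a $2\times 2$ matrix ring. We also retain the last step in the proof of Theorem~\ref{M1}, an appeal to the textbook criterion \cite[Corollary~35.27]{EKM08}, which does not involve algebras. For a reader who takes this criterion as known, as is done in \cite{Bec23}, the proofs end with Section~\ref{S3}. In Section~\ref{S4} we add a direct proof of the criterion. Hence, beyond the definitions and Witt cancellation, the two theorems require only Wedderburn's structure theorem and the two basic facts on Pfister forms recalled below.

\section{Pfister forms and tensor product}

We use the following properties of a Pfister form $\pi$; see \cite[Chap.~X, \S1]{Lam05} and \cite[Proposition~24.1]{EKM08}.
\begin{enumerate}
\item[(P1)] If $\pi$ is isotropic, then it is hyperbolic. If $\pi$ represents $c\in\mg F$, then $c\pi\simeq\pi$.
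\item[(P2)] If $\pi$ is anisotropic and contains a Pfister form $\sigma$ as a subform, then $\pi\simeq\sigma\otimes\vartheta$ for some Pfister form $\vartheta$.
\end{enumerate}

The criterion mentioned above, which is contained in \cite[Corollary~35.27]{EKM08}, reads as follows.

\begin{crit}\label{C}
Let $m\geq 2$ and assume that, over $F$,
\begin{enumerate}
\item[(A)] every $m$-fold Pfister form having a sum of two squares as a slot is hyperbolic;
\item[(B)] every $m$-fold Pfister form is isometric to $2\times\psi$ for a Pfister form $\psi$.
\end{enumerate}
Then $\I^mF$ is torsion-free and $\I^mF(\sqrt{-1})=0$.
\end{crit}

Consider now an algebra $A=\bigotimes_{i=0}^n(a_i,b_i)_F$. The standard bases $1,\mathbf{i},\mathbf{j},\mathbf{ij}$ of the factors give a product basis of $A$, whose members we call \emph{monomials}. For $x\in A$, let $t(x)$ be the coefficient of $1$ in $x$. For distinct monomials $e$ and $f$ we have $t(ef)=0$. In particular, $t(xy)=t(yx)$ for all $x,y\in A$.

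The tensor product of the quaternion conjugations is an involution $x\mapsto\ov x$ on $A$, and $\ov e=\pm e$ for each monomial $e$. Hence the monomials are an orthogonal basis for the quadratic form
$$\rho:A\to F,\quad x\mapsto t(\ov x x)\,.$$
The value of $\rho$ at a monomial is the product of the quaternion norms of its factors. Therefore
$$\rho\simeq\lla a_0,b_0,\dots,a_n,b_n\rra\,.$$
Up to a scalar, $t$ is the reduced trace and $\rho$ is the involution trace form of \cite[\S11]{KMRT98}.

\section{Factoring Pfister forms via square-zero elements}\label{S3}

It is well known that strictly upper triangular matrices are isotropic vectors for the trace form; see e.g.~\cite[Section~6]{Cha24}. The point of the next proof is that one of them can be chosen to be pure in the first tensor factor.

\begin{prop}\label{P}
Let $n\in\nat$ and $a_0,b_0,\dots,a_n,b_n\in\mg F$. If $A=\bigotimes_{i=0}^n(a_i,b_i)_F$ is not a division algebra, then $\rho=\lla a_0,b_0,\dots,a_n,b_n\rra$ is hyperbolic or contains $\lla -1,a_0,b_0\rra$ as a subform.
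\end{prop}

\begin{proof}
We view $\rho$ as the form $t(\ov xx)$ on $A$, and by (P1) we may assume that it is anisotropic. Write $A=Q\otimes B$, where $Q=(a_0,b_0)_F$ and $B$ is the product of the other factors. Let $Q'\subseteq Q$ be the space of pure quaternions.

As the degree of $A$ is a power of $2$, Wedderburn's theorem identifies $A$ with $\matr{2}{C}$ for some $F$-algebra $C$. The elements of $U=\left(\begin{smallmatrix}0&C\\0&0\end{smallmatrix}\right)$ have square zero. They lie in $\ker t$, because $u=eu-ue$ for $u\in U$ and $e=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. So $U$ and $Q'\otimes B$ are subspaces of the hyperplane $\ker t$, of dimensions $\frac14\dim A$ and $\frac34\dim A$. They must meet, which gives
$$0\neq x\in Q'\otimes B\quad\text{with}\quad x^2=0\,.$$

Let $B_\pm=\{b\in B\mid\ov b=\pm b\}$; these two spaces are spanned by complementary sets of monomials of $B$. Write $x=y+z$ with $y\in Q'\otimes B_+$ and $z\in Q'\otimes B_-$. Then $\ov y=-y$, $\ov z=z$ and $t(yz)=t(zy)=0$, so
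$$0=t(x^2)=t(y^2)+t(z^2)=-\rho(y)+\rho(z)\,.$$
The common value $c=\rho(y)=\rho(z)$ is nonzero, since $x\neq0$ and $\rho$ is anisotropic. As $Q\otimes B_+$ and $Q\otimes B_-$ are orthogonal for $\rho$, we have
$$\rho(py+qz)=t(\ov y\,\ov pp\,y)+t(\ov z\,\ov qq\,z)=c\,(\ov pp+\ov qq)\quad\text{for all }p,q\in Q\,.$$
The right-hand side is the nondegenerate form $c\lla-1,a_0,b_0\rra$ on $Q\times Q$, which is thus a subform of $\rho$. Since $\rho\simeq c\rho$ by (P1), the statement follows.
\end{proof}

\begin{thm}\label{T1}
Let $n\in\nat$ with $\lambda'(F)\leq n$. Then $\I^{2n+2}F$ is torsion-free and $\I^{2n+2}F(\sqrt{-1})=0$. If $-1$ is a sum of squares in $F$, then $\I^{2n+2}F=0$.
\end{thm}

\begin{proof}
No tensor product of $n+1$ quaternion algebras over $F$ is a division algebra. So, by Proposition~\ref{P}, every anisotropic form $\rho=\lla a_0,b_0,\dots,a_n,b_n\rra$ contains $\la1,1,-a_0\ra$. Hence $a_0$ is not a sum of two squares, and by (P2) we have $\rho\simeq2\times\psi$ for a Pfister form $\psi$. The latter also holds trivially for hyperbolic $\rho$. Thus Criterion~\ref{C} applies with $m=2n+2$. If $-1$ is a sum of squares, then some form $2^r\times\la1\ra$ is hyperbolic by (P1), so all of $\W F$ is torsion.
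\end{proof}

\begin{thm}\label{T2}
Let $n\geq1$ be an integer with $\lambda'(F)\leq n$. Then every $(2n+2)$-fold Pfister form over $F$ is isometric to $8\times\vartheta$ for a $(2n-1)$-fold Pfister form $\vartheta$. Consequently, $\I^{2n+2}F=8\times\I^{2n-1}F$.
\end{thm}

\begin{proof}
By Proposition~\ref{P} and (P2), any $(2n+2)$-fold Pfister form $\lla a,b,\dots\rra$ can be rewritten as $\lla-1,a,b,\dots\rra$. (If it is hyperbolic, take $1$ as the fourth slot.) Doing so three times, we get
$$\lla a,b,\dots\rra\simeq\lla-1,a,b,\dots\rra\simeq\lla-1,-1,a,\dots\rra\simeq\lla-1,-1,-1,\dots\rra\,.$$
This proves the first statement and the inclusion $\I^{2n+2}F\subseteq8\times\I^{2n-1}F$. The opposite inclusion holds because $8\times\la1\ra\in\I^3F$.
\end{proof}

\section{Passing from Pfister forms to ideals}\label{S4}

For completeness we prove Criterion~\ref{C}. No novelty is claimed for the statements in this section. The arguments adapt the methods of Elman and Lam for common slots and quadratic extensions (see \cite{EL76} and \cite[Sections~34--35]{EKM08}), the usual decomposition according to the signs of the slots, and a linear dependence argument of H.~Bass and J.~Tate \cite{BT73}.

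We fix $m\geq2$ and assume (A) and (B). Note that (A) then holds for $k$-fold Pfister forms for all $k\geq m$.

\begin{lem}\label{L}
Let $\pi$ and $\rho$ be $k$-fold Pfister forms over $F$, where $k\geq m$.
\begin{enumerate}
\item[(a)] If $2\times\pi$ is isotropic, then $\pi$ is hyperbolic.
\item[(b)] If $2\times\pi\simeq2\times\rho$, then $\pi\simeq\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $\pi=\la1\ra\perp\pi'$ is anisotropic. The form $2\times\pi$ is hyperbolic, so its subform $\la1,1\ra\perp\pi'$, of more than half its dimension, is isotropic. Hence $\pi'$ represents $-w$ for a nonzero sum of two squares $w$. (If $\la1,1\ra$ is itself isotropic, then every element of $F$ is a sum of two squares.) By (P2), $w$ can be taken as a slot of $\pi$, contradicting (A).

(b) By (a), we may assume that $2\times\pi$ is anisotropic. Choose presentations of $\pi$ and $\rho$ that agree in as many initial slots as possible, and let $\sigma$ be the Pfister form given by these slots. Suppose that there are fewer than $k$ of them. Splitting off the last slots, write $\pi=\pi_0\otimes\lla a\rra$ and $\rho=\rho_0\otimes\lla b\rra$.

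By Witt cancellation, $2\times\sigma$ has isometric complements in $2\times\pi$ and in $2\times\rho$. This complement has dimension less than $2^{k+1}$, and it contains the $2^k$-dimensional forms $-a(2\times\pi_0)$ and $-b(2\times\rho_0)$. The two underlying subspaces meet, so $au=bv$ for certain $u,v\in\mg F$ represented by $2\times\pi_0$ and $2\times\rho_0$, respectively. By (a), the form $\pi_0\otimes\lla u\rra$ is hyperbolic, that is, $u\pi_0\simeq\pi_0$. Hence $\pi\simeq\pi_0\otimes\lla au\rra$, and likewise $\rho\simeq\rho_0\otimes\lla bv\rra$. This gives one more common slot, a contradiction.
\end{proof}

\begin{proof}[Proof of Criterion \ref{C}]
We compute in Witt rings. Given an $m$-fold Pfister form $\pi=2\times\psi$ as in (B) and $a\in\mg F$, the $m$-fold Pfister forms $\pi_\pm=\psi\lla\pm a\rra$ satisfy
\begin{equation}\label{E}
\pi=\pi_++\pi_-\quad\text{and}\quad2\times\pi_\pm=\pi\lla\pm a\rra\,.
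\end{equation}

Let $\xi\in\I^mF$ be a torsion element. Write $\xi=\sum_jn_j\times\pi_j$ with $n_j\in\zz$ and $m$-fold Pfister forms $\pi_j$, and list all their slots as $a_1,\dots,a_r$. For $\varepsilon\in\{\pm1\}^r$, set $\alpha_\varepsilon=\lla\varepsilon_1a_1,\dots,\varepsilon_ra_r\rra$. Applying \eqref{E} with $a_1,\dots,a_r$ in turn, we obtain $m$-fold Pfister forms $\pi_{j,\varepsilon}$ such that
$$\pi_j=\sum_\varepsilon\pi_{j,\varepsilon}\quad\text{and}\quad2^r\times\pi_{j,\varepsilon}=\pi_j\alpha_\varepsilon\,.$$
Since $\lla a,-a\rra=0$ and $\lla a,a\rra=2\times\lla a\rra$, each product $\pi_j\alpha_\varepsilon$ equals $0$ or $2^m\times\alpha_\varepsilon$. Repeated use of Lemma~\ref{L} shows that, for fixed $\varepsilon$, the nonzero $\pi_{j,\varepsilon}$ all coincide. So $\xi_\varepsilon=\sum_jn_j\times\pi_{j,\varepsilon}$ is an integer multiple of a single $m$-fold Pfister form $\tau$. It is torsion, because $2^r\times\xi_\varepsilon=\xi\alpha_\varepsilon$. If the integer is nonzero, then $2^l\times\tau$ is isotropic for large $l$, whence $\tau=0$ by Lemma~\ref{L}~(a). Thus $\xi_\varepsilon=0$ in any case, and $\xi=\sum_\varepsilon\xi_\varepsilon=0$. So $\I^mF$ is torsion-free.

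Now let $K=F(\sqrt{-1})$. By (B), all $m$-fold Pfister forms over $F$ vanish in $\W K$, so we may assume that $K\neq F$. Let $J$ be the ideal of $\W K$ generated by the image of $\I F$. For $y,z\in K\setminus F$, a linear relation over $F$ between $1,y,z$ gives $c,d\in\mg F$ with $cy+dz\in\{0,1\}$. Then
$$0=\lla cy,dz\rra=\bigl(\lla c\rra+c\lla y\rra\bigr)\bigl(\lla d\rra+d\lla z\rra\bigr)\,,$$
so $\lla y,z\rra\in J\cdot\I K$. Hence $\I^2K=J\cdot\I K$, and therefore $\I^mK=J^{m-1}\cdot\I K$.

It remains to show that $\pi_K\lla z\rra=0$ for every $(m-1)$-fold Pfister form $\pi$ over $F$ and every $z=u+v\sqrt{-1}$ with $u\in F$ and $v\in\mg F$. We may assume that $\pi_K$ is anisotropic. Let $s:K\to F$ give the coefficient of $\sqrt{-1}$. On $K$, the form $x\mapsto s(zx^2)$ over $F$ has matrix $\left(\begin{smallmatrix}v&u\\u&-v\end{smallmatrix}\right)$, so it is isometric to $v\lla u^2+v^2\rra$. Diagonalising $\pi$, we see that the form $x\mapsto s(z\pi_K(x))$ over $F$ is isometric to $v\pi\otimes\lla u^2+v^2\rra$, which is isotropic by (A). Hence $c=z\pi_K(x)$ lies in $\mg F$ for some $x\neq0$. By (P1) and (B), we conclude that $\pi_K\lla z\rra=\pi_K\lla c\rra=0$.
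\end{proof}

\end{document}
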